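\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\GG{\mathcal G}
\newcommand\LL{\mathcal L}
\newcommand\FF{\mathcal F}
\newcommand\cat{\mathsf c}
\newcommand\yy{\mathbf y}
\renewcommand\aa{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\ee{\mathbf e}
\DeclareMathOperator\col{col}

\begin{document}

\title{On the start of periodicity of the catenary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The catenary degree is eventually periodic on every numerical semigroup, and O'Neill used Hilbert functions to extend this fact to finitely generated semigroups. Neither result says where the periodic behavior begins. In this paper, we give an effective version of O'Neill's theorem for every finitely generated, reduced, cancellative semigroup. For numerical semigroups with generators at most $N$, we determine the answer up to the constant in the exponent: in the worst case, periodicity begins at $\exp(\Theta(N^{1/4}))$. In particular, unlike the delta set, the catenary degree admits no polynomial bound.
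\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

An element $\alpha$ of a cancellative commutative semigroup $\Gamma$ can usually be written as a sum of atoms in many ways. Its \emph{catenary degree} $\cat(\alpha)$ is the least $j$ such that any of these factorizations can be turned into any other by repeatedly trading at most $j$ atoms for at most $j$ atoms.

Chapman, Corrales, Miller, Miller and Patel \cite{CCMMP} proved that $\cat$ is eventually periodic on every numerical semigroup $\langle n_1 < \cdots < n_r\rangle$. O'Neill \cite[Theorem~6.4 and Corollary~6.5]{ON} showed that on any finitely generated semigroup, $\cat$ is determined by Hilbert functions, and is therefore constant on each of finitely many cones covering the semigroup. Neither argument bounds the start of this behavior. The lack of a bound is pointed out in \cite[Remark~5.11]{OP}, it motivated the algorithm in \cite[Section~4]{GOW}, and it underlies the request in \cite[Section~3]{OPTW} for a finite set of elements attaining every catenary degree. We are not aware of a general bound in the later literature. By comparison, length sets, and with them delta sets, have their eventual form as soon as $n \ge n_r^2 - n_1^2$ \cite{MO}.

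This paper has two goals. The first is to make O'Neill's theorem on the catenary degree effective in its full generality. Theorem~\ref{t:general} identifies the walls and the period that govern $\cat$, and bounds the distance from a wall beyond which $\cat$ is periodic. The second is to find the true bound for numerical semigroups. Let $\tau(N)$ be the least integer such that $\cat$ is periodic on $[\tau(N),\infty)$ for every numerical semigroup whose atoms are at most $N$. We prove that there are absolute constants $c, C > 0$ with
\begin{equation}\label{eq:main}
\exp(cN^{1/4}) \le \tau(N) \le \exp(CN^{1/4})
\end{equation}
for all large $N$ (Theorems~\ref{t:upper} and~\ref{t:lower}). We also identify the periodic function: it is a maximum of $r$ local catenary degrees, the $i$-th of which has period dividing $n_i$.

As in \cite{ON}, we read $\cat$ from graded modules. We then use Fitting ideals and the Brian\c con--Skoda theorem in place of Hilbert's theorem. This reduces the upper bound to counting certain zero-sum free multisets, and the count produces the exponent $1/4$. For the lower bound, we make the factorizations of an element simulate a binary counter. The idea of simulating counters by commutative semigroup relations goes back to Mayr and Meyer \cite{MM}. Here, however, the relations cannot be chosen freely: every short relation among the generators is available as a trade, and the generators must be small integers.

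Section~\ref{s:local} introduces local catenary degrees and their modules, and Section~\ref{s:general} treats finitely generated semigroups. Section~\ref{s:count} contains the counting result. The upper and lower bounds in \eqref{eq:main} are proved in Sections~\ref{s:upper} and~\ref{s:lower}, respectively.

\section{Local catenary degrees}\label{s:local}

In this section, we attach modules to the catenary degree and bound the degrees in their presentations (Lemma~\ref{l:present}).

\begin{conv}\label{con:names}
Let $T$ be a finite Abelian group, let $\GG = \ZZ^d \oplus T$, and let $\Gamma \subset \NN^d \oplus T$ be a reduced semigroup with atoms $\alpha_1, \ldots, \alpha_r$. After deleting coordinates, we may assume that the images of the atoms span $\QQ^d$. The \emph{size} $\|\beta\|$ of $\beta \in \GG$ is the $\ell_1$-norm of its image in $\ZZ^d$. Size is additive on $\Gamma$ and positive on atoms. Put
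$$N = \max_i \|\alpha_i\| \qquad \text{and} \qquad V = 2|T|N^d.$$
The letter $C$ denotes a constant that depends only on $d$ and may change from one occurrence to the next. For example, $r \le V^C$. We identify $\aa \in \NN^r$ with a multiset of $|\aa| = a_1 + \cdots + a_r$ atoms. For $F \subset \{1, \ldots, r\}$, we write $\ZZ F$ for the subgroup generated by $\{\alpha_i : i \in F\}$.
\end{conv}

\begin{defn}\label{d:local}
For $\alpha \in \GG$ and $F \subset \{1, \ldots, r\}$, let
$$\mathsf Z_F(\alpha) = \{\aa \in \ZZ^r : \textstyle\sum_i a_i\alpha_i = \alpha, \text{ and } a_i \ge 0 \text{ for } i \notin F\}.$$
The \emph{distance} between $\aa$ and $\bb$ is $\max(|(\aa - \bb)^+|, |(\bb - \aa)^+|)$, and a \emph{$j$-chain} is a sequence whose successive distances are at most $j$. The \emph{local catenary degree} $\cat_F(\alpha)$ is the least $j \ge 0$ such that any two elements of $\mathsf Z_F(\alpha)$ are joined by a $j$-chain in $\mathsf Z_F(\alpha)$. It depends only on $\alpha + \ZZ F$. The \emph{catenary degree} is $\cat = \cat_\emptyset$.
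\end{defn}

Grade $R = \CC[y_1, \ldots, y_r]$ by $\deg y_i = \alpha_i$. Let $I$ be the ideal generated by all homogeneous binomials $\yy^\aa - \yy^\bb$, let $I_j$ be generated by those with $|\aa|, |\bb| \le j$, and let $Q_j = I/I_j$. This chain of ideals is the analogue of the one used for delta sets in \cite[Section~4]{ON}. Put $y_F = \prod_{i \in F} y_i$ and
$$R_F = \bigoplus_{\beta \in \ZZ F} R_\beta, \qquad Q_j(\alpha,F) = \bigoplus_{\beta \in \alpha + \ZZ F} (Q_j)_\beta.$$
Then $Q_j(\alpha,F)$ is a module over $R_F$, and it is finitely generated by Gordan's lemma. The next lemma is a local form of the usual dictionary between binomials and moves \cite{DS}.

\begin{lemma}\label{l:dictionary}
We have $\cat_F(\alpha) \le j$ if and only if a power of $y_F$ annihilates $Q_j(\alpha,F)$. In particular, $\cat(\alpha) \le j$ if and only if $(Q_j)_\alpha = 0$.
\end{lemma}

\begin{proof}
The monomials of degree $\alpha$ in $R[y_F^{-1}]$ are indexed by $\mathsf Z_F(\alpha)$. In this degree, the localization of $I$ is spanned by all differences of monomials, and the localization of $I_j$ by the differences at distance at most $j$. Hence $\cat_F(\alpha) \le j$ exactly when $Q_j[y_F^{-1}]_\alpha = 0$. Multiplication by units identifies this space with $Q_j[y_F^{-1}]_\beta$ for every $\beta \in \alpha + \ZZ F$.
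\end{proof}

\begin{defn}\label{d:basis}
A \emph{basis} is a set $B \subset \{1, \ldots, r\}$ for which the images of the $\alpha_i$, $i \in B$, form a basis of $\QQ^d$. We write $\lambda^B_i(\beta)$, $i \in B$, for the coordinates of the image of $\beta \in \GG$ in this basis. Given $F \subset B$, let $\rho(\beta) = \max_{i \in B \setminus F} |\lambda_i^B(\beta)|$, with $\rho = 0$ if $F = B$.
\end{defn}

By Cramer's rule, $[\GG : \ZZ B] \le V$, $|\lambda_i^B(\alpha_k)| \le V$, and $|\lambda_i^B(\beta)| \le V\|\beta\|$. We now use the Steinitz lemma in the manner of \cite{EW}. It states that vectors of norm at most $1$ with sum zero in a $d$-dimensional normed space can be ordered so that all partial sums have norm at most $d$ \cite{GS}.

\begin{lemma}\label{l:steinitz}
Fix a basis $B$ and $F \subset B$. Any sequence of elements $\pm\alpha_i$ with sum $\beta$ has a subsequence of length at most $(V(\rho(\beta) + 1))^C$ whose sum lies in $\beta + \ZZ F$.
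\end{lemma}

\begin{proof}
Take a shortest subsequence with sum in $\beta + \ZZ F$. In any order, its partial sums are distinct modulo $\ZZ F$. Apply the Steinitz lemma to the $(B \setminus F)$-coordinates of its terms, after subtracting their mean. This gives an order in which every partial sum has $\rho \le \rho(\beta) + 2dV$. Finally, at most $V(2x+1)^d$ cosets of $\ZZ F$ have $\rho \le x$.
\end{proof}

\begin{lemma}\label{l:present}
The ideal $I$ is generated by a set $\mathcal I$ of at most $V^C$ homogeneous binomials whose degrees have size at most $V^C$. Moreover, for any basis $B$, any $F \subset B$, and any $\alpha$ and $j$, the generators and relations in a minimal presentation of $Q_j(\alpha,F)$ over $R_F$ have degrees of size at most
$$e = (V(\rho(\alpha) + 1))^C.$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:steinitz}, with $F = \emptyset$, to a relation among the atoms from which one term has been removed. It shows that every relation contains a nonempty subrelation of length at most $V^C$. Thus the primitive binomials of $I$ have degrees of size at most $V^C$. They form a Gr\"obner basis \cite[Chapter~4]{Stu}, so by Schreyer's theorem \cite[Theorem~15.10]{Eis} their syzygies are also generated in size at most $V^C$. We have $I_j = I$ for $j \ge V^C$, and $I_j$ is generated in size at most $jN$. Hence $Q_j$ has a free presentation over $R$ with shifts of size at most $V^C$.

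To obtain $\mathcal I$, choose for each degree of size at most $V^C$ and each pair $i,k$ one binomial $\yy^\aa - \yy^\bb$ of that degree with $a_i, b_k > 0$, if there is one. These generate $I$ by induction on size, because the difference of two monomials of equal degree that are both divisible by $y_i$ lies in $y_iI$.

Restricting to degrees in $\alpha + \ZZ F$ is exact. It therefore suffices to present the $R_F$-modules $\bigoplus_{\beta \in \gamma + \ZZ F} R_\beta$ with $\rho(\gamma) \le \rho(\alpha) + V^C$. By Lemma~\ref{l:steinitz}, such a module is generated by monomials of length at most $(V(\rho(\alpha)+1))^C$. Its relations are spanned by those that express a single monomial $\yy^{\mathbf u}$ as a multiple of two generators $\yy^\aa$ and $\yy^\bb$. Write $\mathbf u = \max(\aa,\bb) + \mathbf w$, and use Lemma~\ref{l:steinitz} to replace $\mathbf w$ by a submultiset $\mathbf w'$ of length at most $(V(\rho(\alpha)+1))^C$ with the same sum modulo $\ZZ F$. The given relation is $\yy^{\mathbf w - \mathbf w'} \in R_F$ times the relation at $\max(\aa,\bb) + \mathbf w'$. This yields a presentation with the required bound. Since $R_F$ is positively graded by size, the bound also holds for a minimal presentation.
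\end{proof}

\section{Finitely generated semigroups}\label{s:general}

The main result of this section is Theorem~\ref{t:general}. It rests on Proposition~\ref{p:key}, which says when the catenary degree can be computed locally.

We use two standard results. First, suppose a module $M$ has a presentation with $s$ generators. The Fitting ideal $\mathfrak f$, generated by the $s \times s$ minors of the presentation matrix, satisfies $(\operatorname{Ann} M)^s \subset \mathfrak f \subset \operatorname{Ann} M$ \cite[Proposition~20.7]{Eis}. Second, the Brian\c con--Skoda theorem states that for any ideal $\mathfrak a \subset R$, the integral closure of $\mathfrak a^r$ lies in $\mathfrak a$. Equivalently, $f \in \mathfrak a$ whenever $v(f) \ge r\,v(\mathfrak a)$ for all discrete valuations $v$ that are nonnegative on $R$ \cite[Chapters~6 and~13]{SH}. Its use for effective ideal membership is well known; see \cite{EL}.

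Fix $D_0$ with $V \le D_0 \le V^C$ such that $|\lambda_i^B(\deg f)| \le D_0$ for all $B$, $i$, and $f \in \mathcal I$. A basis $B$ is \emph{near} $\alpha$ if $\lambda_i^B(\alpha) \ge -D_0$ for all $i \in B$.

\begin{prop}\label{p:key}
Fix $\alpha \in \GG$ and $j \ge 0$. For a basis $B$ and $F \subset B$, let $e$ be as in Lemma~\ref{l:present}, and let $s$ be the minimal number of generators of $Q_j(\alpha,F)$.
\begin{enumerate}[(a)]
\item If $\cat(\alpha) \le j$ and $\lambda_i^B(\alpha) \ge Ve$ for all $i \in F$, then $\cat_F(\alpha) \le j$.
\item Suppose that every basis $B$ near $\alpha$ has a subset $F$ with $\cat_F(\alpha) \le j$ and $\lambda_i^B(\alpha) \ge D_0 + rVse$ for all $i \in F$. Then $\cat(\alpha) \le j$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $\beta$ is the degree of a minimal generator of $Q_j(\alpha,F)$, then $\alpha - \beta = \sum_{i \in F} k_i\alpha_i$ with $k_i = \lambda_i^B(\alpha) - \lambda_i^B(\beta) \ge 0$. The monomial $\prod_{i \in F} y_i^{k_i}$ sends this generator into $(Q_j)_\alpha = 0$. Now apply Lemma~\ref{l:dictionary}.

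(b) For each $B$ near $\alpha$, let $\mathfrak f_B \subset R_F$ be the Fitting ideal of $Q_j(\alpha,F)$. It annihilates this module, it contains a power of $y_F$, and it has homogeneous generators whose degrees have size at most $se$. Let $\mathfrak a \subset R$ be generated by all the $\mathfrak f_B$.

The space $(Q_j)_\alpha$ is spanned by elements $\yy^\aa f$ with $f \in \mathcal I$. Fix one, and let $\beta = \deg \yy^\aa = \alpha - \deg f$. It suffices to prove $\yy^\aa \in \mathfrak a$. Indeed, $\yy^\aa$ is then a sum of homogeneous products $h'h$ of degree $\beta$, each with $h$ in some $\mathfrak f_B$. The element $h'f$ lies in the corresponding $Q_j(\alpha,F)$, so $h$ kills it.

Let $v$ be a discrete valuation that is nonnegative on $R$. Consider the linear program that minimizes $\sum_i x_iv(y_i)$ over $x \ge 0$ with $\sum_i x_i\alpha_i = \beta$ in $\QQ^d$. It has a basis $B$ that is both primal and dual feasible. That is, $\lambda_i^B(\beta) \ge 0$ for $i \in B$, and there is a linear functional $\ell$ with $\ell(\alpha_i) \le v(y_i)$ for all $i$, with equality for $i \in B$. In particular, $B$ is near $\alpha$.

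Every homogeneous $h \in R$ satisfies $v(h) \ge \ell(\deg h)$, and equality holds for powers of $y_F$. One such power is a homogeneous combination of the generators of $\mathfrak f_B$, so some generator $h$ satisfies $v(h) = \ell(\deg h)$. The $B$-coordinates of $\beta - r\deg h$ are nonnegative: those outside $F$ equal the coordinates of $\beta$, and those in $F$ are nonnegative by hypothesis. Since $\ell(\alpha_i) \ge 0$ for $i \in B$, we obtain
$$v(\yy^\aa) \ge \ell(\beta) \ge r\,\ell(\deg h) = r\,v(h) \ge r\,v(\mathfrak a).$$
By the Brian\c con--Skoda theorem, $\yy^\aa \in \mathfrak a$.
\end{proof}

\begin{thm}\label{t:general}
Let $P$ be the least common multiple of the indices $[\GG : \ZZ B]$ over all bases $B$. There is a number $D \le V^{Cr^d}$ with the following property. Suppose $\alpha - \alpha' \in P\GG$, and suppose that for every basis $B$ and every $i \in B$, the numbers $\lambda_i^B(\alpha)$ and $\lambda_i^B(\alpha')$ are equal, or both greater than $D$, or both less than $-D$. Then $\cat(\alpha) = \cat(\alpha')$.
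\end{thm}

\begin{proof}
The module $Q_j(\alpha,F)$ is generated by elements $\yy^\aa f$ with $f \in \mathcal I$ and $|\aa| \le e$, so $s \le V^C(e+1)^r$. Define $D_{k+1} = D_k^{Cr}$, with $C$ so large that $D_{k+1}$ exceeds both $Ve$ and $D_0 + rVse$ whenever $\rho(\alpha) \le D_k$. Put $D = D_d$.

Let $B$ be near $\alpha$. If some interval $(D_k, D_{k+1}]$ with $0 \le k < d$ contains none of the $d$ numbers $\lambda_i^B(\alpha)$, take the least such $k$ and put $F_B = \{i \in B: \lambda_i^B(\alpha) > D_{k+1}\}$. Otherwise each of these intervals contains exactly one of the numbers, and we put $F_B = \emptyset$. In both cases the inequalities on coordinates in Proposition~\ref{p:key} hold, and so
$$\cat(\alpha) = \max\{\cat_{F_B}(\alpha) : B \text{ is near } \alpha\},$$
where an empty maximum is $0$.

The same bases are near $\alpha'$, and they receive the same sets $F_B$. The coordinates of $\alpha$ outside $F_B$ lie in $[-D,D]$, so they agree with those of $\alpha'$. As $\alpha - \alpha' \in P\GG \subset \ZZ B$, this gives $\alpha - \alpha' \in \ZZ F_B$. Hence $\cat_{F_B}(\alpha) = \cat_{F_B}(\alpha')$ for each $B$.
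\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{t:general} is an equivalence relation with finitely many classes, each consisting of the points of a coset of $P\GG$ in a rational polyhedron. This recovers \cite[Corollary~6.5]{ON} with an explicit decomposition. All of our constants are effective, so choosing one element from each class that meets $\Gamma$ gives a finite set of the kind requested in \cite{OPTW}.
\end{remark}

\section{Zero-sum free multisets}\label{s:count}

A multiset in an Abelian group is \emph{zero-sum free} if no nonempty submultiset has sum zero. A \emph{triple} is a multiset with three elements. The main result of this section is Proposition~\ref{p:count}. Its proof follows the container method of Kleitman and Winston \cite{KW}, and the estimate that ends the proof of Lemma~\ref{l:container} is a weak form of a lemma of Olson \cite{Ols}. From here on, all implied constants are absolute.

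For a subset $\Sigma$ of a finite Abelian group, let $\partial_\Sigma(x) = |(\Sigma + x) \setminus \Sigma|$. This function is even and subadditive, and it is unchanged when $\Sigma$ is replaced by its complement. Fix $\Lambda \ge 1$. Given a multiset $S'$ in a finite Abelian group $K$, let $\Sigma$ be the set of sums of submultisets of $S'$ (including $0$), let $\theta = \min(\Lambda, |\Sigma|/12)$, and define
$$W(K,S') = \begin{cases} -(K \setminus \Sigma) & \text{if } |K \setminus \Sigma| \le 12\Lambda, \\ \{x \in K : \partial_\Sigma(x) < 3\theta\} & \text{otherwise.} \end{cases}$$

\begin{lemma}\label{l:container}
Let $S$ be a zero-sum free multiset in an Abelian group $H$ of order $h$. There are submultisets $S' \subset S'' \subset S$, and a subgroup $K$ containing $S'$, such that $|S''| \le 2h/\Lambda + 9(\log_2 h)^2$, such that $|W(K,S')| \le 72\Lambda$, and such that $W(K,S')$ contains the sum of every triple in $S \setminus S''$.
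\end{lemma}

\begin{proof}
We use induction on $h$, the case $h = 1$ being trivial. Start with $S' = \emptyset$. As long as some $x \in S \setminus S'$ has $\partial_\Sigma(x) \ge \theta$, move it into $S'$ and update $\Sigma$ and $\theta$. Each step increases $|\Sigma|$ by at least $\Lambda$ or by a factor of at least $13/12$, so the process stops with $|S'| \le h/\Lambda + 9\log_2 h$. If $S \setminus S'$ generates a proper subgroup, apply the inductive hypothesis to it in that subgroup, and add the elements already removed to the resulting $S''$. The size bound holds because the subgroup has order at most $h/2$.

Otherwise, take $K = H$, $S'' = S'$, and $W = W(H,S')$. If $|H \setminus \Sigma| \le 12\Lambda$, we are done, since $S$ is zero-sum free. In the remaining case, every $x \in S \setminus S'$ has $\partial_\Sigma(x) < \theta$. So $W$ contains the required sums. It also contains $0$, is symmetric, and generates $H$.

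Let $b = \min(|\Sigma|, h - |\Sigma|) \ge 12\theta$ and $k = \lceil 6b/|W| \rceil$. We claim that the $k$-fold sumset $kW$ has at least $2b$ elements. This is clear if $kW = H$. If not, choose elements at distances $0, 3, 6, \ldots \le k-1$ from $0$ in the Cayley graph of $W$. The translates of $W$ by these elements are disjoint subsets of $kW$, so $|kW| \ge k|W|/3 \ge 2b$.

Since $\sum_{x \in H} (b - \partial_\Sigma(x)) = b^2$ and all terms are nonnegative, some $x \in kW$ has $\partial_\Sigma(x) \ge b/2$. By subadditivity,
$$b/2 \le 3\theta k \le 18\theta b/|W| + b/4,$$
and so $|W| \le 72\theta \le 72\Lambda$.
\end{proof}

\begin{prop}\label{p:count}
Let $1 \le g \le N$, and let $\FF$ be a family of multisets of integers from $[1,N]$ that is closed under taking submultisets. If distinct triples in $\FF$ have distinct sums, then at most $\exp(O(N^{1/4}))$ members of $\FF$ are zero-sum free modulo~$g$.
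\end{prop}

\begin{proof}
For $W \subset \ZZ/g\ZZ$, let $\FF(W,t)$ consist of the members of $\FF$ with at most $t$ elements all of whose triples have sums in $W$. At most $4|W|N/g$ triples of $\FF$ have sums in $W$. Let $v \ge 3$ be least with $\binom v3 \ge 4|W|N/g$. By the Kruskal--Katona theorem, a $3$-uniform hypergraph with at most $\binom v3$ edges has at most $\binom vk$ cliques of each size $k \ge 3$. A support of size $k$ carries $\binom tk$ multisets with at most $t$ elements. Treating supports of size at most $2$ separately, we get
\begin{equation}\label{eq:cliques}
|\FF(W,t)| \le (1 + Nt)^2 + \sum_k \binom vk \binom tk = (1+Nt)^2 + \binom{v+t}{t}.
\end{equation}

Let $S \in \FF$ be zero-sum free modulo $g$. Put $L = \lfloor \log_2 g \rfloor$ and $W_0 = \ZZ/g\ZZ$. For $k = 1, \ldots, L$, apply Lemma~\ref{l:container} modulo $g$, with $\Lambda = g/2^k$, to what remains of $S$. This gives $S_k' \subset S_k''$, a subgroup $K_k$, and a set $W_k = W(K_k, S_k')$. Then remove $S_k''$. Let $S''_{L+1}$ be the final remainder, which has fewer than $g$ elements because it is zero-sum free.

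Both $S_k'$ and $S_k''$ lie in $\FF(W_{k-1}, t_k)$, where $t_k = 2^{k+1} + \lceil 9(\log_2 N)^2\rceil$. The set $W_{k-1}$ is determined by the earlier choices, and its value of $v$ is $O((N/2^k)^{1/3})$. Write $2^k = xN^{1/4}$, so that $v = O(x^{-1/3}N^{1/4})$. The inequality $\log\binom{a+b}{a} = O(a^{7/8}b^{1/8})$ holds for all positive integers $a$ and $b$. Using it in both orders, \eqref{eq:cliques} gives
$$\log |\FF(W_{k-1},t_k)| = O\big(N^{1/4}\min(x^{5/6}, x^{-1/6}) + \log^3 N\big).$$
There are at most $N$ choices for each $K_k$. As $x$ runs over a geometric progression with ratio $2$, summing over $k$ shows that the logarithm of the number of possible $S$ is $O(N^{1/4} + \log^4 N)$.
\end{proof}

\section{Numerical semigroups}\label{s:upper}

Let $\Gamma = \langle n_1 < \cdots < n_r\rangle$ be a numerical semigroup with $r \ge 2$ and $n_r = N$. Write $\cat_i = \cat_{\{i\}}$, a function with period dividing $n_i$. Combining Propositions~\ref{p:key} and~\ref{p:count} gives the upper bound in \eqref{eq:main}.

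\begin{thm}\label{t:upper}
There is an absolute constant $C$ such that
$$\cat(n) = \max(\cat_1(n), \ldots, \cat_r(n)) \qquad \text{for all } n \ge \min\big(\exp(CN^{1/4}),\, N^{Cr}\big).$$
The inequality $\cat(n) \ge \max_i \cat_i(n)$ holds already for $n \ge N^C$.
\end{thm}

\begin{proof}
The bases are the singletons $B = \{i\}$, with $\lambda_i^B(n) = n/n_i$. Take $F = B$, so that $\rho = 0$ and $e \le N^C$. Proposition~\ref{p:key}(a) gives the last claim.

Let $j = \max_i \cat_i(n)$. Steps of distance at most $2$ preserve length, since the $n_i$ are distinct atoms. On the other hand, $\mathsf Z_{\{i\}}(n)$ is nonempty and is closed under trading $n_k$ copies of $n_i$ for $n_i$ copies of $n_k$, which changes length. Hence $j \ge 3$.

By Proposition~\ref{p:key}(b), it remains to bound the number $s$ of generators of $Q_j(n,\{i\})$. As before, $s \le N^C(e+1)^r \le N^{Cr}$. For the other bound, call a multiset of atoms \emph{reduced} if each of its triples is lexicographically least among the triples of atoms with the same sum. The reduced multisets form a family as in Proposition~\ref{p:count}. Every monomial is congruent modulo $I_3$ to a reduced one, and $I_3$ annihilates $Q_j$ because $j \ge 3$. So $Q_j(n,\{i\})$ is spanned by elements $\yy^\aa f$ with $\aa$ reduced and $f \in \mathcal I$.

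If $\aa$ has a nonempty submultiset $\bb$ whose sum is divisible by $n_i$, then $\yy^\bb$ is an element of $R_{\{i\}}$ of positive degree, and $\yy^\aa f$ is not needed as a generator. Proposition~\ref{p:count} with $g = n_i$ now gives $s \le N^C\exp(O(N^{1/4}))$.
\end{proof}

\section{Late periodicity}\label{s:lower}

The main result of this section is Theorem~\ref{t:lower}, the lower bound in \eqref{eq:main}. Given a finite set $X$ of integers, a \emph{move} replaces at most three elements of a multiset over $X$ by at most three elements of $X$ with the same sum. Certain two-element multisets over $X$ will be declared \emph{bad pairs}. A multiset \emph{escapes} if some sequence of moves turns it into one that contains a bad pair. We first build a system in which escaping takes exponentially many elements (Proposition~\ref{p:counter}), and then place it inside a numerical semigroup (Proposition~\ref{p:embed}).

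\begin{prop}\label{p:counter}
For every large $m$, there are positive integers $g$, $g_0$ and $G$ with $m \le G = O(m^4)$, a set of integers $X \subset [5.99G, 9.01G]$ containing $z = 6G$, and a collection of bad pairs, with the following properties.
\begin{enumerate}[(a)]
\item Every multiset over $X$ whose sum is sufficiently large and congruent to $g_0$ modulo $g$ escapes.
\item Some multiset over $X$ whose sum is congruent to $g_0$ modulo $g$ contains $2^m$ copies of $z$ and does not escape.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a long induced path.}
Consider the tuples $(h; p_0, \ldots, p_i)$ in $\ZZ/4\ZZ \times (\ZZ/16\ZZ)^{i+1}$. Two tuples are adjacent if they differ in exactly one coordinate, and differ there by $\pm 1$. We define paths $\Pi_i$ from $(0;0,0,\ldots,0)$ to $(0;4,0,\ldots,0)$. The path $\Pi_0$ is
$$(0;0),\ (0;1),\ (1;1),\ (1;2),\ (2;2),\ (3;2),\ (3;3),\ (0;3),\ (0;4).$$
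For $i \ge 1$, the path $\Pi_i$ does the following in order: raise $p_i$ from $0$ to $4$; follow $\Pi_{i-1}$; raise $p_i$ to $8$; lower $p_0$ from $4$ to $0$; raise $p_i$ to $12$; follow $\Pi_{i-1}$; raise $p_i$ to $16 = 0$.

Each $\Pi_i$ is an induced path. For $\Pi_0$ this is seen by inspection. For $i \ge 1$, the vertices with a fixed value of $p_i$ form a copy of $\Pi_{i-1}$ (if $p_i = 4, 12$), a straight segment (if $p_i = 8$), two nonadjacent points (if $p_i = 0$), or a single point. An edge that changes $p_i$ has an endpoint with $p_i$ odd, and so it is an edge of the path.

Call the vertices of $\Pi_m$ \emph{states}. Going forward along $\Pi_m$, the coordinate $h$ changes $4 \cdot 2^m$ times, always by $+1$. The set of states is closed under interchanging the values $4$ and $12$ in any coordinate $p_i$ with $i \ge 1$. States related by such interchanges form a \emph{class}. The \emph{focus} of a state is the largest $i \ge 1$ with $p_i \notin \{4,12\}$, or $0$ if there is none. If the focus is $i$, then $p_l = 0$ for $1 \le l < i$. There are $9$ classes with focus $0$, and $19$ with each other focus. Number the classes $q = 1, \ldots, 19m+9$ in order of focus. Each endpoint of $\Pi_m$ forms a class by itself.

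\smallskip
\emph{Step 2: memory.}
Introduce \emph{memory tokens} $t_{i,k}$ for $0 \le i \le m$ and $k \in \ZZ/16\ZZ$. Those with first index $i$ form \emph{cell} $i$. In the free Abelian group on these tokens, let
$$\omega_{i,p} = t_{i,p} + t_{i,p+1} + t_{i,p+2} + t_{i,p+3}, \qquad \LL = \langle \omega_{i,4} - \omega_{i,12} : 1 \le i \le m\rangle.$$
The \emph{memory} of a state $\sigma$ is $x(\sigma) = \sum_i \omega_{i,p_i}$. Comparing one cell at a time shows that the nonnegative vectors in $x(\sigma) + \LL$ are exactly the memories of the states in the class of $\sigma$. Let $x_q$ be the memory of some state in class $q$, and let $h_q \in \{0,1,2,3\}$ be its first coordinate. We define integer-valued additive functions $b$ and $\kappa$ that vanish on $\LL$.

For every prime $\pi$, there is a set of $\pi$ integers in $[1,\pi^3]$ whose triples have distinct sums \cite{BC}. Choose $\pi$ between $10^4m$ and $2 \cdot 10^4m$. Any $\pi/2$ or more elements of this set have more than $8\pi^3$ four-element subsets. Three of these subsets have the same sum, and they are pairwise disjoint because triples have distinct sums. Working one cell at a time, we can therefore assign distinct elements $b(t)$ of the set to the memory tokens so that
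$$b(\omega_{i,0}) = b(\omega_{i,4}) = b(\omega_{i,12}) \qquad \text{for all } i.$$
It follows that $b(x_q) - b(x_1) = O(m^3)$ for all $q$.

Give $t_{i,k}$ the color $(0,k)$, $(1,k)$ or $(2,k)$ according as $i$ is zero, odd, or even and positive. This defines an additive map $\col$ onto $\ZZ^{48}$. The group $\col(\LL)$ is a direct summand of $\ZZ^{48}$, independent of $m$, on which the sum of the coordinates vanishes. So we can fix a functional on $\ZZ^{48}$, with positive integer values on the colors, that vanishes on $\col(\LL)$ and on no other integer vector of $\ell_1$-norm at most $26$. Let $\chi$ be its composite with $\col$, and let $C_0$ be its largest value on a color. Put $\delta(t_{i,k}) = 1$ if $i \ge 1$ and $k \notin \{0,1,2,3\}$, and $\delta(t_{i,k}) = 0$ otherwise. Define
$$\kappa = \chi + 20C_0\delta \qquad \text{and} \qquad E = 21C_0,$$
so that $1 \le \kappa(t) \le E$ on memory tokens.

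Suppose the foci of $q$ and $q'$ differ by $k$. Modulo $\LL$, the vector $x_q - x_{q'}$ is supported on cell $0$ and the cells between the two foci (inclusive). Also, $\delta(x_q) \in [4(m-i), 4(m-i)+4]$ when $q$ has focus $i$. Hence
\begin{equation}\label{eq:drift}
\begin{gathered}
|\chi(x_q - x_{q'})| \le 4(k+2)C_0, \qquad |\kappa(x_q - x_{q'})| \le 4(k+2)E, \\
|\delta(x_q - x_{q'})| \ge 4k - 4.
\end{gathered}
\end{equation}
Let $\zeta = x_q - x_{q'} - y + y'$, where $y$ and $y'$ are sums of at most three memory tokens. If $\delta(\zeta) \ne 0$, then \eqref{eq:drift} gives $k \le (|\delta(\zeta)| + 7)/4 \le 2|\delta(\zeta)|$, and so $|\chi(\zeta)| \le (4k+11)C_0 \le 19C_0|\delta(\zeta)|$. Therefore
\begin{equation}\label{eq:split}
\kappa(\zeta) = 0 \quad \text{implies} \quad \delta(\zeta) = \chi(\zeta) = 0.
\end{equation}

\smallskip
\emph{Step 3: weights.}
Add two \emph{fuel tokens} $z$ and $w$, and two \emph{head tokens} $u_q$ and $v_q$ for each class. With $U = 10^5Em$, give each token three coordinates as follows.
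$$\begin{array}{c|ccc}
 & \mu & b & \kappa \\ \hline
t_{i,k} & 6 & b(t_{i,k}) & \kappa(t_{i,k}) \\
z & 6 & 0 & 0 \\
w & 8 & 0 & 0 \\
u_q & 9 - h_q & \xi_q & U + 20Eq \\
v_q & 9 - h_q & b(x_1) - b(x_q) - \xi_q & 4U - 20Eq - \kappa(x_q)
\end{array}$$
The numbers $\kappa(u_q)$ and $\kappa(v_q)$ are within $U/100$ of $U$ and $4U$, respectively, and all memory tokens together have $\kappa \le U/100$. By \eqref{eq:drift}, distinct head tokens have values of $\kappa$ at least $8E$ apart.

We choose the integers $\xi_q$ so that the following holds.
\begin{enumerate}
\item[$(*)$] Let each of $y, y'$ be a memory token, a fuel token, or $0$. If $u_q + v_q + y$ and $u_{q'} + v_{q''} + y'$ agree in $b$ and $\kappa$, then $q' = q''$.
\end{enumerate}
Given $q' \ne q''$, agreement in $\kappa$ confines $\kappa(x_q)$ to an interval of length $2E$. By \eqref{eq:drift}, this leaves $O(1)$ possibilities for $q$. Agreement in $b$ then confines $\xi_{q'} - \xi_{q''}$ to $O(m^2)$ values. So we can choose $\xi_1, \xi_2, \ldots$ in turn, each avoiding $O(m^3)$ values, with $|\xi_q| = O(m^3)$.

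Let $g = 13U$ and $g_0 = 5U$. Let $G$ be the least multiple of $g$ that is at least $100|gb + \kappa|$ for every token, so that $G = O(m^4)$. The \emph{weight} of a token is $G\mu + gb + \kappa$. Two sums of at most three tokens have equal weight only if they agree in all three coordinates. They then contain the same number of $u$'s and the same number of $v$'s, as one sees from $\kappa$. Distinct tokens have distinct weights. We identify tokens with their weights, and let $X$ be the set of tokens.

\smallskip
\emph{Step 4: moves.}
A \emph{configuration} over a state $\sigma$ in class $q$ is a multiset consisting of $u_q + v_q + x(\sigma)$ and any number of fuel tokens. Its sum is congruent to $g_0$ modulo~$g$. We claim that the nontrivial moves from a configuration are exactly the following, each of which leads to a configuration over a neighbor of $\sigma$ on $\Pi_m$.
\begin{itemize}
\item A step that changes some $p_i$, and leaves the fuel unchanged.
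\item A forward step that changes $h$. It consumes one $z$, and it produces one $w$ unless $h$ passes from $3$ to $0$.
\item The reverse of such a forward step.
\end{itemize}
The table shows that these are moves, whenever the fuel to be consumed is present. For the converse, consider how many head tokens a move removes.

Suppose it removes none. Then it inserts none. By \eqref{eq:split} with $q = q'$ and the choice of $\chi$, it removes and inserts equally many memory tokens. These tokens coincide, by the choice of $b$. The fuel tokens also coincide, as the shortest relation between $z$ and $w$ is $4z = 3w$. So the move is trivial.

Suppose it removes one. Then it inserts one head token, whose value of $\kappa$ is within $2E$ of that of the removed one. The two are therefore equal, and we are in the previous case.

Suppose it removes both. By $(*)$, it replaces $u_q + v_q + y$ by $u_{q'} + v_{q'} + y'$. Let $\hat y = y$ if $y$ is a memory token and $\hat y = 0$ otherwise, and define $\hat y'$ likewise. Both $b$ and $\kappa$ vanish on $\zeta = x_q - x_{q'} - \hat y + \hat y'$. By \eqref{eq:split} and \eqref{eq:drift}, the foci of $q$ and $q'$ differ by at most $1$. Thus $x_q - x_{q'}$ is congruent modulo $\LL$ to a vector of norm at most $24$ supported on three cells $0, i, i+1$ with $i \ge 1$. Since $\chi(\zeta) = 0$, we get $\col(\zeta) \in \col(\LL)$. In particular, $\hat y$ and $\hat y'$ are both tokens or both zero.

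The three cells contain each color exactly once. It follows that $x_q - x_{q'} \equiv y_1 - y_1'$ modulo $\LL$, where $y_1$ and $y_1'$ are the tokens of these cells with the colors of $\hat y$ and $\hat y'$ (or are zero). Now $b(y_1 + \hat y') = b(\hat y + y_1')$, so $y_1 + \hat y' = \hat y + y_1'$ and $\zeta \in \LL$. The new memory $x(\sigma) - \hat y + \hat y'$ is thus a nonnegative vector in $x_{q'} + \LL$. So the result of the move is a configuration over a state $\sigma'$ in class $q'$.

Finally, $\mu(y') - \mu(y) = 2(h_{q'} - h_q)$. If $y$ and $y'$ are memory tokens, then $h$ is unchanged and at most one $p_i$ changes, by $\pm 1$. Otherwise no $p_i$ changes and $\mu(y), \mu(y') \in \{0,6,8\}$, so a nontrivial move changes $h$ and the fuel in one of the listed ways. Since $\Pi_m$ is induced, the claim follows.

\smallskip
\emph{Step 5: bad pairs.}
A pair of non-fuel tokens, possibly equal, is bad if it is contained in no configuration. We also declare $\{u_q,v_q\}$ bad when $q$ is an endpoint of $\Pi_m$.

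Consider a multiset with no bad pair and with sum congruent to $g_0$ modulo $g$. It repeats no non-fuel token, and it has at most one $u$ and one $v$. Its total $\kappa$ is then less than $g$, and so equals $5U$. This forces it to contain both $u_q$ and $v_q$ for some $q$. In each cell $i$, its tokens lie in the $\omega_{i,p}$ prescribed by $q$, or else in $\omega_{i,4} + \omega_{i,12}$ when $q$ allows both of these. A token of $\omega_{i,4}$ and a token of $\omega_{i,12}$ form a bad pair. So its memory tokens all lie in $x(\sigma)$ for one state $\sigma$ in class $q$. Since $\kappa$ is positive on memory tokens and the total is $5U$, the multiset is a configuration. If its sum is large, it contains $4 \cdot 2^m$ copies of $z$ or of $w$, and it can be moved forward or backward, respectively, to an endpoint. This proves~(a).

For (b), take the configuration over the last state of the first copy of $\Pi_0$, with $2^m$ copies of $z$ and no $w$. Among the configurations reachable from it, the fuel is determined by the state. Reaching the initial endpoint would require three copies of $w$ at the outset, and reaching the final endpoint would require $4(2^m - 1)$ copies of~$z$. Configurations over the other states contain no bad pair.
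\end{proof}

\begin{prop}\label{p:embed}
Let $G$ be a sufficiently large integer, let $X \subset [5.99G, 9.01G]$ be a set of integers containing $z = 6G$, and fix any collection of bad pairs. There is a numerical semigroup $\Gamma$, with atoms at most $800G$, that has the following properties.
\begin{enumerate}[(a)]
\item If $n$ is sufficiently large and every multiset over $X$ with sum $n$ escapes, then $\cat(63n) \le 3$.
\item If some multiset over $X$ with sum $n$ contains seven copies of $z$ and does not escape, then $\cat(63n) \ge 4$.
\end{enumerate}
\end{prop}

\begin{proof}
Multiply $X$ by $63$, and measure magnitudes in units of $63G$, so that $X$ lies in $[5.99, 9.01]$. For $i \in \ZZ/6\ZZ$, let $Y_i$ be the set of integers of magnitude in $[5.5,10.5]$ that are congruent to $2^i$ modulo $63$, and let $Y = \bigcup_i Y_i$. Let $J_0 = 378G + 56$. For each sum $\sigma$ of a bad pair, let $J_\sigma = \sigma - J_0$. This has magnitude in $[5.97, 12.03]$ and is congruent to $7$ modulo $63$. Let $\Gamma$ be generated by $X$, $Y$, $J_0$ and the $J_\sigma$. It is a numerical semigroup, since $Y_0$ contains two coprime integers.

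Generators of magnitude less than $11$ are atoms. If some $J_\sigma$ is not an atom, then it is a sum of two atoms, and comparing residues shows that $J_\sigma = J_{\sigma'} + x$ with $x \in X$. In either case, a bad pair can be traded for at most three atoms, one of which is $J_0$.

For $k = 2,3$, an integer of magnitude in $[5.55k, 10.45k]$ that is congruent to $2^{i_1} + \cdots + 2^{i_k}$ is a sum of nearly equal elements of $Y_{i_1}, \ldots, Y_{i_k}$. This gives the following relations, where $x, x' \in X$, $y \in Y_i$, and $J$ is any atom outside $X \cup Y$.
\begin{enumerate}[(R1)]
\item $y + x \in Y_{i-1} + Y_{i-1}$.
\item $J + x + x' \in Y + Y + Y$.
\item $3J \in Y + Y + Y$ if $J$ has magnitude at most $10$, and $2J \in Y + Y + Y$ otherwise.
\item $3y \in Y_i + Y_{i+1}$ if $y$ has magnitude at most $6.9$.
\item $2y \in Y_{i-1} + Y_{i-1} + Y_i$ if $y$ has magnitude at least $8.5$.
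\item $(y + 63) + y' = y + (y' + 63)$ whenever all four terms lie in $Y$.
\end{enumerate}

We first prove (b). A nonempty sum of at most five powers of $2$ is never divisible by $63$, and each of $7$ and $56$ is a sum of three powers of $2$. So if at most three atoms, not all in $X$, have sum divisible by $63$, then at least two of them have residue $7$ or $56$. No atom has residue $49$ or $14$, so the atoms are $J_\sigma$, $J_0$, and at most one element of $X$. Now suppose a step of distance at most $3$ leads from a multiset over $X$ to one that is not over $X$. Substituting a bad pair for $J_\sigma + J_0$ turns this step into a move, so the multiset escapes. Hence no $3$-chain leads from the multiset in (b) to a factorization involving $Y$. But such a factorization exists, because $7z \in Y_0 + \cdots + Y_5$. This proves~(b).

For (a), write $\aa \sim \bb$ if $\aa$ and $\bb$ are joined by a $3$-chain. This relation is compatible with addition. By hypothesis, every factorization of the element in question is equivalent to one containing an atom outside $X$. So it suffices to find a multiset $\ee$ of atoms such that
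\begin{enumerate}[(i)]
\item any two factorizations of one element that both contain $\ee$ are equivalent, and
\item any sufficiently long factorization with an atom outside $X$ is equivalent to one containing $\ee$.
\end{enumerate}

Let $\mathcal A$ be the free Abelian group on the atoms, modulo all relations with at most three atoms on each side. We claim that the natural surjection $\mathcal A \to \ZZ$ is injective. By (R1) and (R2), $\mathcal A$ is generated by $Y$. By (R6), the element $\vartheta = [y + 63] - [y]$ does not depend on $y$. Modulo $\vartheta$, all elements of $Y_i$ have a common image $\eta_i$, and (R4) gives $\eta_{i+1} = 2\eta_i$. So $\mathcal A/\ZZ\vartheta$ is cyclic of order dividing $2^6 - 1 = 63$. Since $\vartheta$ maps to $63 \in \ZZ$, the claim follows. Consequently, for any two factorizations $\aa, \bb$ of one element, $\aa + \ee \sim \bb + \ee$ for some $\ee$. One $\ee$ serves for all pairs in a finite presentation of $\Gamma$, and this $\ee$ satisfies~(i).

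Next, fix $y \in Y_i$, and call an atom \emph{reachable} if some number of copies of $y$ is equivalent to a multiset containing it. If all atoms on one side of a relation above are reachable, then so are those on the other side. Using (R4) or (R5) if necessary, we reach an element of $Y_i$ that is neither its least nor its greatest. By (R6) we then reach all of $Y_i$, and by (R4) an element of $Y_{i+1}$. Continuing, we reach all of $Y$, and then every atom by (R1) and (R2). So sufficiently many copies of any one $y \in Y$ are equivalent to a multiset containing $\ee$.

Finally, a long factorization contains many copies of some atom. If that atom lies outside $X \cup Y$, then (R3) produces many atoms in $Y$. If it lies in $X$ and the factorization has an atom outside $X$, then (R2), if needed, produces one atom in $Y$, and (R1) produces many. In all cases we obtain many copies of some $y \in Y$. This proves~(ii).
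\end{proof}

\begin{thm}\label{t:lower}
There is an absolute constant $c > 0$ with the following property. For every large $N$, there are a numerical semigroup $\Gamma$ with atoms at most $N$, an element $n \ge \exp(cN^{1/4})$ of $\Gamma$, and a positive integer $p$, such that $\cat(n) \ge 4$ but $\cat(n + kp) \le 3$ for all large $k$. In particular, $\tau(N) > \exp(cN^{1/4})$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{p:counter} with $m = \lfloor c'N^{1/4} \rfloor$, where $c' > 0$ is small enough that $800G \le N$. Then apply Proposition~\ref{p:embed}. Let $n \ge 2^m$ be $63$ times the sum of the multiset in Proposition~\ref{p:counter}(b), and let $p = 63g$. If $\cat$ were periodic on $[n,\infty)$ with any period $p'$, then $\cat(n) = \cat(n + kpp') \le 3$ for large $k$, a contradiction.
\end{proof}

Theorems~\ref{t:upper} and~\ref{t:lower} together give \eqref{eq:main}.

\begin{cor}\label{c:main}
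We have $\log \tau(N) = \Theta(N^{1/4})$.
\end{cor}

\begin{remark}
Theorem~\ref{t:lower} shows that the number $D$ in Theorem~\ref{t:general} cannot be bounded by a polynomial in $V$, even when $d = 1$ and $T = 0$. We do not claim that the bound $V^{Cr^d}$ is optimal, and we have not determined the constant in Corollary~\ref{c:main}.
\end{remark}

\begin{prob}
For fixed $d \ge 2$, find the order of growth, in terms of $V$, of the logarithm of the least $D$ for which Theorem~\ref{t:general} holds.
\end{prob}

\end{document}
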